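# Second-order radiative corrections to polarization observables in elastic electron-deuteron scattering as a shift of the Born kinematics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The model-independent QED corrections to polarization observables in elastic electron-deuteron scattering are obtained in leptonic variables completely through order $\alpha^2$, at first order in the cut on the lost invariant mass. Each observable equals its Born value at a shifted beam energy and momentum transfer, with rotated spin axes. The shifts are fixed by the mean four-momentum of the undetected particles and depend neither on the form factors nor on the spin of the target. They are given in closed form, including electron-positron pairs. The derivation rests on the cancellation of the non-Born part of one-loop bremsstrahlung in the sum over photon helicities. For photonic corrections the formulas also contain every term $\alpha^nL^k$ with $k\ge n-2$, where $L=\ln(Q^2/m^2)$.

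## I. Introduction

Elastic electron scattering probes the deuteron through its charge, magnetic and quadrupole form factors $G_C$, $G_M$ and $G_Q$. The unpolarized cross section fixes only two combinations of them, so a polarized target or a recoil polarimeter is needed to separate all three [1]. Radiation by the electron changes both the momentum absorbed by the deuteron and its direction relative to the spin. The measured asymmetries must be corrected for both effects.

Gakh, Konchatnij and Merenkov [2] calculated these corrections in leptonic variables, extending the treatment of the proton in Ref. [3]. Their result contains the full first order in $\alpha$ and the leading logarithms of higher orders. It is a multiple integral over the form factors, with separate coefficients for each polarization, and it does not control the terms $\alpha^2L$ and $\alpha^2$. Later work on the deuteron restored the electron mass in the first-order unpolarized cross section [4]. Second-order corrections have been computed numerically for an unpolarized proton target [5, 6]. We know of no complete second-order result for the spin observables of the deuteron.

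The observables are unchanged by radiation in the strict soft limit [7], so their corrections start at first order in the cut. Borisyuk and Kobushkin [8] studied this term for the proton at order $\alpha$ using the Low theorem [9]. At tree level that theorem can be written as a shift of the Born momenta [10], and we borrow this idea. Its all-order extension [11, 12] requires the photon to be soft on the scale of the electron mass, which is not true of experimental cuts. Outside that region, collinear loops add new spin structures to the amplitude [13].

In this paper we show that these structures do not affect the observables of the process

$$e^-(k_1)+D(p_1)\to e^-(k_2)+D(p_2)\tag{1}$$

through order $\alpha^2$, at first order in the cut. The beam is unpolarized or longitudinally polarized, and the polarization of the target and of the recoil is arbitrary. The main results are the general relation (15) and its closed form, Eqs. (18)–(23). As in Ref. [2], only corrections to the lepton part of the interaction are considered.

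## II. Born approximation

We follow the notation of Ref. [2]:

$$V=2k_1p_1,\quad Q^2=-(k_1-k_2)^2,\quad \rho=\frac{Q^2}{V},\quad \tau=\frac{M^2}{V},\quad \eta=\frac{\rho}{4\tau},$$
$$c=1-\rho-\rho\tau,\qquad s^2=\sin^2\frac{\theta_e}{2}=\frac{\rho\tau}{1-\rho}.\tag{2}$$

Here $M$ and $m$ are the deuteron and electron masses, and $\theta_e$ is the laboratory scattering angle. For a beam of given helicity, the Born current $j^\mu=\bar u_2\gamma^\mu u_1$ is a circular polarization vector orthogonal to $k_1$ and $k_2$. The leptonic tensor is $L_B^{\mu\nu}=j^\mu j^{*\nu}$.

Two pairs of axes in the scattering plane are used in the target rest frame.

- The axis $\mathbf L$ is along $\mathbf k_1-\mathbf k_2$, and $\mathbf T$ is along the part of $\mathbf k_1$ orthogonal to $\mathbf L$.
- The axis $\mathbf l$ is along $\mathbf k_1$, and $\mathbf t$ is along the part of $\mathbf k_2$ orthogonal to $\mathbf l$.

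Let $\zeta$ be the vector polarization of the target and $R$ its traceless tensor polarization. With $N$ denoting the normal to the plane,

$$d\sigma=d\sigma^{un}\big[1+A^{LL}R_{LL}+A^{TT}(R_{TT}-R_{NN})+A^{LT}R_{LT}+P_e(A^L\zeta_L+A^T\zeta_T)\big],\tag{3}$$

and similarly for the axes $\mathbf l,\mathbf t$. The Born asymmetries of Ref. [2], written as functions of $V$ and $Q^2$, are

$$I_0A_B^{L}=-\frac{\eta(2-\rho)}{2c}\sqrt{\rho\tau(1+\eta)}\,G_M^2,\qquad I_0A_B^{T}=-2\sqrt{\frac{\rho\tau\eta(1+\eta)}{c}}\,G_M\Big(G_C+\frac\eta3G_Q\Big),$$
$$I_0A_B^{LL}=4\eta G_CG_Q+\frac43\eta^2G_Q^2+\frac\eta2\Big[1+\frac{2(1+\eta)\rho\tau}{c}\Big]G_M^2,$$
$$I_0A_B^{TT}=\frac\eta2G_M^2,\qquad I_0A_B^{LT}=-2\eta(2-\rho)\sqrt{\frac\eta c}\,G_QG_M,\tag{4}$$

where $I_0=G_C^2+\frac89\eta^2G_Q^2+\frac23\eta\,[1+2(1+\eta)\rho\tau/c]\,G_M^2$.

Suppose that Eq. (3) holds for axes obtained by turning $\mathbf L$ towards $\mathbf T$ through a small angle $\varphi$. Rotating $\zeta$ and $R$ and using $R_{LL}+R_{TT}+R_{NN}=0$, we find that the asymmetries referred to the original axes change by

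$$\delta A^L=-\varphi A^T,\qquad \delta A^T=\varphi A^L,$$
$$\delta A^{LL}=-\tfrac32\varphi A^{LT},\qquad \delta A^{TT}=\tfrac12\varphi A^{LT},\qquad \delta A^{LT}=2\varphi(A^{LL}-A^{TT}).\tag{5}$$

## III. Radiative corrections

Let the undetected photons and pairs form a state $X$ with total momentum $K$. The deuteron then absorbs $q=k_1-k_2-K$, and

$$d\sigma=\frac{\alpha^2}{2V}\int d^4K\,w(K)\,\frac{L^{\mu\nu}(K)H_{\mu\nu}(p_1,q)}{q^4}\,\frac{d^3k_2}{k_2^0}\frac{d^3p_2}{p_2^0}\,\delta^4(p_1+q-p_2),$$
$$L^{\mu\nu}(K)=\sum_X M_X^\mu M_X^{*\nu}\,\delta^4(K-K_X).\tag{6}$$

The hadronic tensor $H_{\mu\nu}$ contains the polarization states of the deuteron and the vacuum polarization factor of the exchanged photon. We use only that it is conserved and smooth in $q$. The sign $\simeq$ will mean equality up to terms proportional to $q^\mu$ or $q^\nu$.

The acceptance $w(K)$ is independent of the spins and tends to unity as $K\to0$. The selection of Ref. [2], where $\Delta$ is called $\Delta_{th}$, is

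$$v\equiv(p_1+k_1-k_2)^2-M^2\le V\Delta.\tag{7}$$

We take the accepted $K$ to be of order $\lambda\sim\Delta$ relative to the hard momenta, at fixed $\rho$ and $\tau$. Estimates $O(\lambda^n)$ allow for logarithms. Terms that vanish with $m^2/(V\Delta)$ are dropped, but the lost energy may be comparable to $m$. It is convenient to write

$$K=x_1k_1+x_2k_2+K_\perp,\qquad x_1=\frac{2Kk_2}{Q^2},\quad x_2=\frac{2Kk_1}{Q^2},\quad x_3=\frac{2K_\perp p_1}{V}.\tag{8}$$

We rely on two standard factorization properties of QED amplitudes, with the usual power counting of the corrections to them.

(i) At leading power in $\lambda$, photons are emitted independently by the current $J=k_2/(k_2k)-k_1/(k_1k)$. The photonic loop corrections are then those of the elastic amplitude [14].

(ii) For emission at a small angle to $k_1$ or $k_2$, the singular part of the amplitude is a splitting amplitude times the nonradiative current. For massive electrons at one loop, see Ref. [15].

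### A. The leptonic tensor

We show that, through order $\alpha^2$ and under the integral (6),

$$L^{\mu\nu}(K)\simeq\Phi(K)\big[L_B^{\mu\nu}(k_1,k_2)+O(\lambda^2)\big],\tag{9}$$

where the scalar $\Phi$ does not depend on any polarization. Thus the entire correction of relative order $\lambda$ is absorbed into $\Phi$.

Amplitudes that flip the electron helicity are of relative order $\lambda$ or $m/Q$. They do not interfere with the leading amplitude and can be omitted. We write the other amplitudes as

$$M_X^\mu\simeq f_X\,j^\mu+\mathcal R_X^\mu,\tag{10}$$

where $\mathcal R_X$ is a combination of $j^*$ and $\kappa=k_1+k_2$. By (i), $\mathcal R_X$ is of relative order $\lambda$.

We define $\Phi$ as the sum of $|f_X|^2$ at fixed $K$. No pseudoscalar can be built from $k_1$, $k_2$ and $K$, so parity makes $\Phi$ independent of the beam helicity. To obtain Eq. (9), it remains to show that $\sum f_X^*\mathcal R_X^\mu$ vanishes at relative order $\lambda$.

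The electron mass may be neglected in $\mathcal R_X$. By (i) and (ii), the soft and collinear poles belong to $f_X$, and the one-photon $\mathcal R$ has at most logarithmic singularities. A cone of half-angle $\theta_0$ around either electron therefore contributes to the interference at most

$$\int\omega\,d\omega\int^{\theta_0}\frac{\theta\,d\theta}{\omega\theta}=O(\lambda\theta_0).$$

Choose $m^2/(V\Delta)\ll\theta_0^2\ll1$. The cones are then negligible, and outside them $kk_i\gg m^2$. Photons much softer than the cut are also negligible here, since their contribution is proportional to their energy.

Four kinds of contribution occur through order $\alpha^2$.

**No emission.** The Dirac form factor multiplies $j^\mu$, and the Pauli form factor is suppressed by $m^2/Q^2$. Hence $\mathcal R=0$ at any number of loops.

**One or two photons at tree level.** The one-photon amplitude is exactly

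$$M^\mu=e\big[\mathcal E\,j^\mu+S^\mu(\epsilon^*)\big],\qquad \mathcal E=J\epsilon^*,\qquad S^\mu(\epsilon)=\bar u_2\Big[\frac{\hat\epsilon\hat k\gamma^\mu}{2k_2k}+\frac{\gamma^\mu\hat k\hat\epsilon}{2k_1k}\Big]u_1,\tag{11}$$

with $\hat a=a_\mu\gamma^\mu$. For two photons $a$ and $b$,

$$M^\mu=e^2\big[(\mathcal E_a\mathcal E_b+\mathcal G)\,j^\mu+\mathcal E_aS_b^\mu+\mathcal E_bS_a^\mu\big]\tag{12}$$

up to relative order $\lambda^2$. Here $\mathcal G$ is a scalar of relative order $\lambda$.

This is Eq. (3.22) of Ref. [12] for a pointlike vector vertex. It follows from the squared Dirac equation, in which the electron has the vertices of a scalar particle and one additional spin vertex. Graphs without the spin vertex are proportional to $j^\mu$. Each spin vertex costs a factor $\lambda$ at any emission angle. With one such vertex present, the sum over orderings factorizes by the eikonal identity.

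The sum over photon polarizations reduces the interference to $S^\mu(J)$. At $m=0$ we have $\hat Ju_1=\hat k_2u_1/(k_2k)$ and $\bar u_2\hat J=-\bar u_2\hat k_1/(k_1k)$. Decomposing $k$ as in Eq. (8) gives

$$\bar u_2\gamma^\mu\hat k\hat k_2u_1=x_1Q^2j^\mu-2(kj)k_2^\mu,\qquad \bar u_2\hat k_1\hat k\gamma^\mu u_1=x_2Q^2j^\mu-2(kj)k_1^\mu.$$

Since $J^2=-Q^2/[(k_1k)(k_2k)]$, we obtain

$$\frac{S^\mu(J)}{J^2}=\frac{x_2-x_1}{2}\,j^\mu-\frac{kj}{Q^2}\,(k_1-k_2)^\mu.\tag{13}$$

The first term contributes only to $\Phi$. The second is $O(\lambda^2)$, because $k_1-k_2\simeq K$.

**A real pair.** There are eight graphs. In the two leading ones, the pair comes from a virtual photon of momentum $K$ emitted by the scattered line. Their amplitude is Eq. (11), with $\epsilon^*$ replaced by the pair current divided by $K^2$ and with denominators $2k_iK\pm K^2$. The ratio $K^2/(k_iK)$ is $O(\lambda)$ at all angles, so the change of denominators affects only $f$ at this order.

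Integration over the pair at fixed $K$ gives a tensor proportional to $-g^{\alpha\beta}+K^\alpha K^\beta/K^2$. As $JK=0$, the interference is again $S^\mu(J)$. Equation (13) still applies, because its derivation did not use $k^2=0$.

In two further graphs the exchanged photon attaches to the soft pair. They are of relative order $\lambda^3$.

The remaining four graphs interchange the two final electrons. Two of them contain a hard electron propagator and are of relative order $\lambda^2$. The other two are of relative order $\lambda$. In each of these, the propagator next to the vertex $\gamma^\mu$ has the numerator $\hat k_i+m+O(\lambda)$. Their helicity-conserving part is therefore proportional to $j^\mu$ and contributes only to $f$.

**One photon at one loop.** Closed electron loops with three photon legs vanish by Furry's theorem. The remaining graphs do generate new terms in $\mathcal R$. Appendix A shows that these cancel in the sum over photon helicities, for each beam helicity and each photon direction outside the cones. This completes the derivation of Eq. (9).

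### B. Shift of the Born kinematics

Introduce the momenta

$$k_1'=(1-x_1)k_1-\tfrac12K_\perp,\qquad k_2'=(1+x_2)k_2+\tfrac12K_\perp.\tag{14}$$

They satisfy $k_1'-k_2'=q$ and $k_i'^2=O(\lambda^2)$. Together with the true $p_1$ and $p_2$, they describe an elastic event.

The vector $j'=j-(Kj)(k_1-k_2)/Q^2$ is orthogonal to both $k_i'$ up to $O(\lambda^2)$. It is therefore the Born current of that event, apart from normalization. Moreover, $j'\simeq j+O(\lambda^2)$. By Eq. (9), the integrand of Eq. (6) is the Born cross section of the elastic event (14) times a factor independent of all spins.

Any polarization observable is thus a ratio $\langle F_a\rangle/\langle F_0\rangle$. Here $F_a(K)$ and $F_0(K)$ are the spin-dependent and unpolarized Born expressions for the event (14), and the two averages have the same weight. The functions $F$ include the dependence of $k_2$ and of the spin axes on $K$ at fixed $Q^2$. They are smooth, so $\langle F\rangle=F(\bar K)+O(\lambda^2)$ with $\bar K=\langle K\rangle$. The corrected observable is therefore

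$$\boxed{\,A_C=A_B(k_1',k_2')\Big|_{K=\bar K}+O(\lambda^2)\,}\tag{15}$$

through order $\alpha^2$.

Only the leading power of the weight is needed to find $\bar K$. The terms of relative order $\lambda$ in $\Phi$, which we have not calculated, do not enter. Relation (15) holds for any target spin and any acceptance of the kind described above. In a coincidence experiment, $\bar K$ is the mean missing four-momentum of the accepted sample.

### C. The mean lost momentum

Consider now the selection (7). To leading order $v=2M\omega$, where $\omega$ is the lost energy in the rest frame of the recoil deuteron. Hence $\omega\le\omega_c=V\Delta/2M$. In this frame the electron energies are $E_1=(V-Q^2)/2M$ and $E_2=V/2M$, and $Q^2=4E_1E_2s^2$.

The photon density is $(\alpha/\pi)\,W\,(d\omega/\omega)(d\Omega/4\pi)$, with

$$W=\frac{Q^2}{(nk_1)(nk_2)}-\frac{m^2}{(nk_1)^2}-\frac{m^2}{(nk_2)^2},\qquad n=\frac k\omega.$$

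Put $L_i=\ln(4E_i^2/m^2)$, so that

$$L_1=L+\ln\frac{(1-\rho)^2}{\rho\tau},\qquad L_2=L+\ln\frac1{\rho\tau}.$$

The angular average of $1/(nk_i)$ is $L_i/2E_i$. The function $m^2/(nk_i)^2$ has unit average and is concentrated at $n=k_i/E_i$. Together with the usual eikonal integral, this gives

$$\langle W\rangle_\Omega=2(L-1),\qquad \langle W\,nk_2\rangle_\Omega=\frac{Q^2(L_1-1)}{2E_1},\qquad \langle W\,nk_1\rangle_\Omega=\frac{Q^2(L_2-1)}{2E_2}.\tag{16}$$

For independent emissions, the probability that the total energy is below $\omega$ is proportional to $\omega^b$, where $b=(2\alpha/\pi)(L-1)$. If one photon has energy $\omega$, the others must carry less than $\omega_c-\omega$. Thus

$$\bar K^\mu_\gamma=\frac\alpha\pi\langle Wn^\mu\rangle_\Omega\int_0^{\omega_c}d\omega\Big(1-\frac\omega{\omega_c}\Big)^b=\frac\alpha\pi\,\frac{\omega_c}{1+b}\,\langle Wn^\mu\rangle_\Omega.\tag{17}$$

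The first two components follow from Eqs. (8) and (16). The third follows from $v/V=(1-\rho)x_1+x_2+x_3$ and $2L-L_1-L_2=2\ln s^2$. Adding the pair contribution from Appendix B, we obtain

$$\bar x_1=\frac{\alpha\Delta}{\pi(1-\rho)}\Big[\frac{L_1-1}{1+b}+\Lambda(1)\Big],\qquad \bar x_2=\frac{\alpha\Delta}{\pi}\Big[\frac{L_2-1}{1+b}+\Lambda(1)\Big],$$
$$\bar x_3=\frac{2\alpha\Delta}{\pi}\Big[\frac{\ln s^2}{1+b}+\Lambda(s)-\Lambda(1)\Big].\tag{18}$$

The pair function is zero for $\omega_c<2m$. Above this threshold,

$$\Lambda(s)=\frac{\alpha}{3\pi}\int_{4m^2}^{\omega_c^2}\frac{d\mu^2}{\mu^2}\Big(1+\frac{2m^2}{\mu^2}\Big)\sqrt{1-\frac{4m^2}{\mu^2}}\;h_s,$$
$$h_s=\frac{2\mu}{s\,\omega_c}(Y\cosh Y-\sinh Y),\qquad \sinh Y=\frac s\mu\sqrt{\omega_c^2-\mu^2}.\tag{19}$$

For $s\,\omega_c\gg m$ it becomes

$$\Lambda(s)=\frac\alpha{3\pi}\Big[\frac{\ell^2}2-\frac{11}3\ell+\frac{94}9-\frac{\pi^2}3+\mathrm{Li}_2(1-s^2)\Big],\qquad \ell=\ln\frac{4s^2\omega_c^2}{m^2}.\tag{20}$$

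### D. Corrections to the vector and tensor asymmetries

By Eq. (14), the invariants of the elastic event are $V'=V(1-\bar x_1-\bar x_3/2)$ and $Q'^2=Q^2(1-\bar x_1+\bar x_2)$. Their effect on a Born observable is given by the operator

$$\mathcal D=-\Big(\bar x_1+\frac{\bar x_3}2\Big)V\frac\partial{\partial V}+(\bar x_2-\bar x_1)\,Q^2\frac\partial{\partial Q^2}.\tag{21}$$

It remains to find the rotation of the axes. The vector $\bar K$ lies in the scattering plane, so $\bar K_\perp$ is proportional to

$$p_\perp=p_1-\frac{(1-\rho)k_1+k_2}{\rho}.$$

Since $p_\perp p_1=-Vc/\rho$, we have $\bar K_\perp=-(\rho\bar x_3/2c)\,p_\perp$.

The laboratory four-vectors $e_t=(0,\mathbf t)$ and $e_T=(0,\mathbf T)$ are orthogonal to $p_1$ and obey

$$e_tk_1=0,\qquad e_tk_2=-\sqrt{V\rho c},\qquad e_Tk_1=e_Tk_2=-\sqrt{\frac{Vc}{4\tau+\rho}}.$$

The beam $\mathbf k_1'$ is turned from $\mathbf l$ towards $\mathbf t$ by the angle $\chi=\bar K_\perp e_t/(2k_1^0)$. The true momentum transfer is turned from $\mathbf L$ towards $\mathbf T$ by $\psi=\bar Ke_T/|\mathbf q|$. With $k_1^0=V/2M$ and $\mathbf q^2=V\eta(4\tau+\rho)$, these angles are

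$$\chi=-\frac{\bar x_3}2\sqrt{\frac{\rho\tau}c},\qquad \psi=-\sqrt{\frac c\eta}\,\frac{Z}{4\tau+\rho},\qquad Z=\bar x_1+\bar x_2+\frac{2-\rho}{2c}\,\bar x_3.\tag{22}$$

Equations (5) and (15) now give $\delta A=A_C-A_B$:

$$\begin{aligned}
\delta A^L&=\mathcal DA_B^L-\psi A_B^T, &\qquad \delta A^T&=\mathcal DA_B^T+\psi A_B^L,\\
\delta A^{LL}&=\mathcal DA_B^{LL}-\tfrac32\psi A_B^{LT}, & \delta A^{TT}&=\mathcal DA_B^{TT}+\tfrac12\psi A_B^{LT},\\
\delta A^{LT}&=\mathcal DA_B^{LT}+2\psi\,(A_B^{LL}-A_B^{TT}).
\end{aligned}\tag{23}$$

For the axes $\mathbf l,\mathbf t$ the formulas are the same, with $\psi$ replaced by $\chi$.

The recoil momentum in the event (14) is the true one. Vector and tensor recoil polarizations referred to that momentum and to the scattering plane therefore need no rotation, and $\delta P=\mathcal DP_B$. The observables $A^N$, $A^{LN}$ and $A^{TN}$, which vanish in the Born approximation, remain zero at this accuracy.

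As a check, keep only the terms $\alpha(L-1)$ in Eq. (18). Then $\bar x_3=0$ and $(1-\rho)\bar x_1=\bar x_2=(\alpha/\pi)(L-1)\Delta$. The same shifts follow from expanding the collinear integrals in Eq. (61) of Ref. [2] to first order in the cut.

### E. Higher orders

Consider the photonic corrections, meaning those without closed electron loops in the squared amplitude. We show that Eqs. (18)–(23) with $\Lambda=0$ contain all their terms $\Delta\,\alpha^nL^k$ with $k\ge n-2$.

The coupling does not run in this sector. Mass factorization [18] then implies that $\Sigma=k_2^0\,d\sigma/d^3k_2$, referred to the axes $\mathbf l,\mathbf t$, satisfies

$$\frac{\partial\Sigma(k_1,k_2)}{\partial L}=\int_0^1dz\Big[P(z)\,\Sigma(zk_1,k_2)+\frac{\bar P(z)}{z^2}\,\Sigma(k_1,k_2/z)\Big].\tag{24}$$

Transitions into positrons are omitted, being suppressed by higher powers of $1-z$. Through three loops [19], the kernel near $z=1$ is

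$$P(z)=\frac\alpha\pi\Big[\frac1{1-z}\Big]_++B\,\delta(1-z)+C\ln(1-z)+D+o(1).\tag{25}$$

The constants $B$, $C$ and $D$ are the same for the unpolarized and helicity-dependent kernels. The fragmentation kernel $\bar P$ has the same pole and is common to all spin states.

Take the Laplace transform $\tilde\Sigma=\int dv\,e^{-\nu v}\Sigma$ at fixed $Q^2$. For the ratio of a spin-dependent part to the unpolarized part, write

$$\frac{\tilde\Sigma_a}{\tilde\Sigma_0}=A_B+\frac a\nu+O(\nu^{-2}).$$

The first term of Eq. (24) adds $(1-z)(V-Q^2)$ to $v$ and rescales $V$ and $Q^2$ by $z$. The second adds $(1-z)V$ to $v$ at leading order and rescales $Q^2$ by $1/z$.

All contributions in which the arguments of $A_B$ are not displaced cancel in the ratio. A displacement costs a factor $1-z\sim1/\nu$, so only the poles of the kernels contribute to $a$. Hence

$$\frac{\partial a}{\partial L}=\frac\alpha\pi\Big[\frac{Q^2\partial_{Q^2}}{V}-\frac{V\partial_V+Q^2\partial_{Q^2}}{V-Q^2}\Big]A_B+O(\alpha^4).\tag{26}$$

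Now apply Eq. (15) with $w=e^{-\nu v}$. This weight factorizes over the photons, so $\bar K$ is exactly of first order in $\alpha$, and $a$ has no $\alpha^2$ term. By Eq. (26), $a$ then equals its first-order value up to terms $O(\alpha^3L^0)$ and $O(\alpha^4L)$.

Finally, $\tilde\Sigma_0\propto\nu^{-b}$ at leading power, by (i). Inverting the transform and integrating up to the cut replaces $1/\nu$ by $V\Delta/(1+b)$, which reproduces Eq. (18). The omitted terms acquire only further powers of $b\sim\alpha L$, so they have $k\le n-3$. The axes $\mathbf L,\mathbf T$ differ from $\mathbf l,\mathbf t$ by a rotation fixed by measured quantities, and the same accuracy holds for them.

## IV. Numerical estimations

The size of the effect follows by direct substitution. We take $V=10$ GeV$^2$, $Q^2=1$ GeV$^2$ and $\Delta=0.0526$, a point considered in Ref. [2]. Then $L=15.16$, $b=0.0658$, $\Lambda(1)=0.0313$ and $\Lambda(s)=0.0141$. The shifts, in units of $10^{-3}$, are:

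| Quantity | Order $\alpha$ | Photons, resummed | Pairs |
|---|---|---|---|
| $V'/V-1$ | $-1.952$ | $-1.831$ | $-0.002$ |
| $Q'^2/Q^2-1$ | $-0.209$ | $-0.196$ | $-0.0004$ |
| $\chi$ | $0.080$ | $0.075$ | $0.0004$ |
| $\psi$ | $-8.371$ | $-7.854$ | $-0.008$ |

No form-factor model enters these numbers. At this accuracy, data can be corrected by undoing the rotation and assigning the result to the point $(V',Q'^2)$.

The largest shift is $\psi$. By Eqs. (4), (22) and (23), it changes $A^{TT}$ by the relative amount

$$\frac{2(2-\rho)Z}{4\tau+\rho}\,\frac{G_Q}{G_M}=8.6\times10^{-3}\,\frac{G_Q}{G_M}.$$

The static ratio $G_Q/G_M$ is about 15. This accounts for the strong sensitivity of $A^{TT}$ to radiation that was observed numerically in Ref. [2].

If only the electron is detected, breakup must be excluded by keeping the lost mass within 2.2 MeV of $M$. Then $\Delta\approx8\times10^{-4}$, and the linear term dominates.

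For wider cuts, terms of order $\Delta^2$ can matter, especially at small angles, where $x_{1,2}$ can reach $\Delta/\rho\tau$. In that case one should start from the master formula of Ref. [2] and replace its term of order $\alpha^2\Delta$ by that of Eq. (23). This keeps the first order and the leading logarithms at finite $\Delta$. The second-order uncertainty is reduced from $\alpha^2L\Delta$ to $\alpha^2L\Delta^2$.

The convolutions in that master formula also generate the denominator $1+b$. The present derivation establishes that one-loop bremsstrahlung and noncollinear double emission add nothing to it, and it supplies the complete pair term. The nonleading terms of order $\alpha^2\Delta^2$ and the electron-loop terms of order $\alpha^3$ have not been calculated. Two-photon exchange and radiation from the deuteron must be treated separately.

## Appendix A

Here we establish the one-loop cancellation used in Sec. III A. It is implicit in the published amplitudes, and we extract it from the tensor of Ref. [16].

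For $m=0$, fixed electron helicity and photon helicity $h$, the most general amplitude is

$$M_h^\mu\simeq e\,\mathcal E_h\Big[C_h\,j^\mu+\gamma_h\frac{kj}{Q^2}\,\kappa^\mu+d_h\frac{kj}{kj^*}\,j^{*\mu}\Big].\tag{A1}$$

The coefficients depend only on invariants, and $|\mathcal E_h|^2$ is the same for both $h$. Reversing the electron helicity interchanges $j\leftrightarrow j^*$ and $h\leftrightarrow-h$.

By property (i), $\gamma_h=O(1)$ and $d_h=O(\lambda)$, and the leading part of $C_h$ is the elastic form factor for both $h$. The interference of the one-loop $f$ with the tree-level $\mathcal R$ therefore vanishes at the required order, by Eq. (13). We must show that the one-loop coefficients satisfy

$$\Gamma\equiv\sum_h\gamma_h^{(1)}=O(\lambda),\qquad \Xi\equiv\sum_hd_h^{(1)}=O(\lambda^2).\tag{A2}$$

These two sums control the tensor for either beam helicity, and both can be read from the unpolarized tensor. There $\Gamma$ multiplies $\kappa^\mu k_\perp^\nu$, while $\Xi$ multiplies the traceless part of $k_\perp^\mu k_\perp^\nu/k_\perp^2$.

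Reference [16] gives the tensor for $e^+(P_1)e^-(P_2)\to\gamma^*\gamma(k)$ outside the collinear cones. Define

$$s_{12}=2P_1P_2,\qquad y_i=\frac{2kP_i}{s_{12}},\qquad y=y_1+y_2,\qquad r=1-y,\qquad \ell_i=\ln\frac{y_i}r,$$
$$\mathcal L_1=\mathrm{Li}_2(-y_1/r)-\mathrm{Li}_2(1-1/r)+\ell_1\ln(1-y_2),$$

and let $\mathcal L_2$ follow by $1\leftrightarrow2$. The real symmetric one-loop tensor is a multiple of the tree tensor plus

$$a_{00}\,g^{\mu\nu}+\frac{a_{11}P_1^\mu P_1^\nu+a_{22}P_2^\mu P_2^\nu+a_{12}(P_1^\mu P_2^\nu+P_2^\mu P_1^\nu)}{s_{12}},\tag{A3}$$

in a normalization where the tree tensor is $O(1)$. The coefficient $a_{00}$ is $O(\lambda)$ and does not affect Eq. (A2). From Eqs. (21)–(23) of Ref. [16], $a_{22}=a_{11}(1\leftrightarrow2)$ and

$$\begin{aligned}
a_{11}={}&(1+r)^2\Big(\frac1{1-y_1}-\frac1y\Big)-\frac{4(1-y_2)y_1}y\\
&-\frac{2r}y\Big[(1-y_2)\Big(\frac1{y_2}+\frac r{y_1}+\frac{2y_1}y\Big)+\frac{2r}y\Big]\ln r\\
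&-r\Big(1+\frac2{y_2}\Big)\ell_1-2r\Big(1+\frac1{y_2^2}\Big)\mathcal L_1\\
&-\frac{r(2-3y_1)(1-y_2)^2}{y_1(1-y_1)^2}\,\ell_2-2r\Big(3+\frac{2r}{y_1}+\frac{r^2}{y_1^2}\Big)\mathcal L_2,
\end{aligned}\tag{A4}$$

$$\begin{aligned}
a_{12}={}&\frac r{1-y_1}+\frac r{1-y_2}-\frac{4r+(y_1-y_2)^2}y\\
&-2r\Big[\frac r{y_1y_2}+\frac{1+r-2y_1y_2}{y^2}\Big]\ln r\\
&-\Big\{\frac{2r}{1-y_2}\Big[1-y_1+\frac r{y_2}-\frac r{2(1-y_2)}\Big]\ell_1+2r\Big(1+\frac r{y_2}+\frac r{y_2^2}\Big)\mathcal L_1+(1\leftrightarrow2)\Big\}.
\end{aligned}\tag{A5}$$

For $y_i=O(\lambda)$,

$$\mathcal L_1=y_2\Big[1+\frac{y_1}2+\frac{3y_2}4-\Big(1+\frac{y_2}2\Big)\ell_1\Big]+O(\lambda^3).$$

Up to $O(\lambda)$, the four lines of Eq. (A4) become, in order,

$$8-\frac4y-\frac{4y_1}y,\qquad \frac2{y_1}+\frac2{y_2}+\frac4y-12-\frac{5y_2}{y_1}-\frac{y_1}{y_2}+\frac{4y_1}y,$$
$$-\frac2{y_2}+\frac{y_1}{y_2}+\frac12,\qquad -\frac2{y_1}+\frac{5y_2}{y_1}+\frac12.$$

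The three lines of Eq. (A5) become

$$6-\frac4y,\qquad \frac{2y-3y^2}{y_1y_2}+\frac4y-4,\qquad -\frac2{y_1}-\frac2{y_2}+\frac{3y_1}{y_2}+\frac{3y_2}{y_1}+1.$$

The logarithms $\ell_i$ cancel within each line. Adding the lines gives

$$a_{11}=a_{22}=a_{12}=-3\qquad\text{up to }O(\lambda).\tag{A6}$$

In this channel $P_1+P_2\simeq k$ and $\kappa=P_1-P_2$. The numerator of the second term in Eq. (A3) is therefore equivalent to

$$\tfrac14\big[(a_{11}+a_{22}+2a_{12})\,k^\mu k^\nu+(a_{11}-a_{22})(k^\mu\kappa^\nu+\kappa^\mu k^\nu)+(a_{11}+a_{22}-2a_{12})\,\kappa^\mu\kappa^\nu\big].$$

Also $k\simeq[1+O(\lambda)]\,k_\perp+O(\lambda)\,\kappa$. By Eq. (A6), the coefficient of $k_\perp\kappa$ is $O(\lambda)$ and that of $k_\perp k_\perp$ is $O(1)$. This is Eq. (A2) for the real parts in the annihilation channel.

Apart from a multiple of the tree amplitude, the one-loop amplitude is a combination of $1$, $\ln r$, $\ell_i$ and $\mathcal L_i$ with real rational coefficients (see Ref. [17], Sec. 2.4). The scattering channel is reached by setting $P_1=k_1$ and $P_2=-k_2$, that is, $y_1=-x_2$ and $y_2=x_1$.

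Near $r=1$, this continuation and the inclusion of absorptive parts only add multiples of $i\pi$ to the $\ell_i$, including those inside $\mathcal L_i$. The $\ell_i$ cancelled identically above. Hence Eq. (A2) holds for the full complex amplitude in the scattering channel.

## Appendix B

At leading power, a soft pair is emitted as a photon of mass $\mu$. Its density is

$$dN=\frac\alpha{3\pi}\frac{d\mu^2}{\mu^2}\Big(1+\frac{2m^2}{\mu^2}\Big)\sqrt{1-\frac{4m^2}{\mu^2}}\;\cdot\frac\alpha{4\pi^2}\frac{d^3K}\omega\,\frac{Q^2}{(k_1K)(k_2K)}.\tag{B1}$$

The terms $m^2/(k_iK)^2$ have been dropped, since for $\mu\ge2m$ they are of relative order $\lambda^2$. At order $\alpha^2$, the contribution to $\bar K$ is $\int K\,dN$ over $\omega\le\omega_c$. We first integrate the second factor of Eq. (B1) at fixed $\mu$.

For $x_1$, the factor $k_2K$ cancels, and

$$\bar x_1\to\frac\alpha{\pi E_1}\int_\mu^{\omega_c}d\omega\,\ln\frac{\omega+|\mathbf K|}{\omega-|\mathbf K|}=\frac\alpha\pi\frac{\omega_c}{E_1}\,h_1.$$

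The same holds for $x_2$, with $E_2$ in place of $E_1$.

For the energy, put $\beta=|\mathbf K|/\omega$ and $\sinh\xi=s|\mathbf K|/\mu$. A Feynman parameter gives

$$\Big\langle\frac{Q^2}{(k_1K)(k_2K)}\Big\rangle_\Omega=\frac{4s^2}{\omega^2}\int_0^1\frac{du}{1-\beta^2+\beta^2s^2(1-u^2)}=\frac{4s\,\xi}{\mu|\mathbf K|\cosh\xi}.$$

Since $\omega\,d\omega=(\mu/s)^2\sinh\xi\cosh\xi\,d\xi$,

$$\bar\omega\to\frac\alpha\pi\frac{4\mu}s\int_0^Y\xi\sinh\xi\,d\xi=\frac{2\alpha}\pi\,\omega_c\,h_s.$$

Integration over $\mu^2$ now gives the pair terms of Eqs. (18) and (19).

To obtain the asymptotic form, we use Mellin transforms. For the spectral factor,

$$\int_{4m^2}^\infty\frac{d\mu^2}{\mu^2}\Big(\frac{m^2}{\mu^2}\Big)^z\Big(1+\frac{2m^2}{\mu^2}\Big)\sqrt{1-\frac{4m^2}{\mu^2}}=\frac{(1+z)\Gamma(z)\Gamma(5/2)}{4^z\,\Gamma(z+5/2)}$$
$$=\frac1z\Big[1-\frac53z+\Big(\frac{28}9-\frac{\pi^2}6\Big)z^2+\dots\Big].\tag{B2}$$

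Interchanging the $\mu$ and $\omega$ integrations gives

$$\int_0^{\omega_c^2}\frac{d\mu^2}{\mu^2}\Big(\frac{\mu^2}{\omega_c^2}\Big)^zh_s=\frac{s^{2z}\,U_s(z)}{1+2z},\qquad U_s(z)=\int_0^\infty\frac{4\xi\sinh\xi\,d\xi}{(s^2+\sinh^2\xi)^{z+1/2}}.\tag{B3}$$

Integration by parts gives

$$U_1(z)=\frac{\Gamma(z)\Gamma(1/2)}{z\,\Gamma(z+1/2)}=\frac{4^z}{z^2}\Big(1-\frac{\pi^2z^2}6+\dots\Big),$$

$$(U_s-U_1)\big|_{z=0}=-4\int_0^\infty d\xi\,\ln\frac{1+\sqrt{1-(1-s^2)/\cosh^2\xi}}2=\mathrm{Li}_2(1-s^2).$$

The last equality follows term by term. The coefficient of $x^n$ in $-\ln[(1+\sqrt{1-x})/2]$ is $\binom{2n}{n}/(2n\,4^n)$, and $\int_0^\infty d\xi/\cosh^{2n}\xi=4^n/\big[2n\binom{2n}n\big]$.

For $s\,\omega_c\gg m$, $\Lambda(s)$ equals $\alpha/3\pi$ times the residue at $z=0$ of the product of $(\omega_c^2/m^2)^z$ with (B2) and (B3). This product is

$$\frac{e^{z\ell}}{z^3}\Big\{1-\frac{11}3z+\Big[\frac{94}9-\frac{\pi^2}3+\mathrm{Li}_2(1-s^2)\Big]z^2+\dots\Big\},$$

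which gives Eq. (20). Without the factor $1/(1+2z)$, the same residue gives the energy spectrum of the pairs, in agreement with the known soft-pair cross section [20].
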